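# A Short Proof of Vanishing Outage in Fluid Antenna Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A fluid antenna system (FAS) selects the strongest of $N$ correlated ports on a line segment of fixed length. The main theorem of Wong, Shojaeifard, Tong and Zhang states that, in their channel model, the outage probability tends to zero as $N\to\infty$, however short the segment is. Their argument passes through the joint distribution of the envelopes and an approximation of the Marcum $Q$-function. This paper proves the theorem in a few lines from the triangle inequality and independence, with an explicit exponential rate. A second short argument gives a sharper outage bound, from which their conditions for outperforming maximum ratio combining (MRC) follow.

**Index Terms:** Fluid antennas, Selection combining, Correlated Rayleigh fading, Outage.

## I. Introduction

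Spatial diversity is usually obtained by placing antennas about half a wavelength apart, which leaves room for few of them on a small device. Wong, Shojaeifard, Tong and Zhang [1] proposed instead to move one antenna among many closely spaced ports. Their central result [1, Theorem 8] is that a FAS of any fixed size reaches arbitrarily small outage probability as ports are added. It therefore eventually outperforms MRC with any fixed number of antennas.[^1]

The proof in [1] has several stages. The joint density of the envelopes is derived and then integrated to express the outage probability through Marcum $Q$-functions. Each of these is approximated by a Gaussian $Q$-function, to which a Chernoff-type lower bound is applied, and a recursion over the ports produces a product bound. The last step asserts that a growing product of numbers below one tends to zero. Both the approximation and the last step need further justification.

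Later work has extended the distributional approach. Psomas *et al.* [2] treated Nakagami fading and the high signal-to-noise ratio (SNR) limit at fixed $N$. Huangfu *et al.* [3] treated Rician fading, again using an approximation of the Marcum function. Khammassi *et al.* [4] and New *et al.* [5] studied a different model, with Jakes' correlation between every pair of ports, and found that the gain from extra ports saturates. We know of no shorter proof of the theorem in [1] than the original.

Our starting point is that the distribution of the envelopes is not needed. If all the channels are small, then so are their differences, and in the model of [1] suitably weighted differences are independent. The contributions are as follows:

- We prove [1, Theorem 8] for every size and every threshold, with exponential decay in $N$. The proof uses no joint density, conditioning, Marcum function or approximation.
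- We give an elementary bound that improves the one in [1], and we determine which freely chosen correlation parameters lead to vanishing outage.
- We recover the conditions of [1] on the number of ports and the size needed to outperform MRC.

Some ingredients have precedents. Discarding the nearer half of the ports is an idea from [1, Appendix G]. Comparing a dependent Gaussian maximum with an independent one is a standard strategy; see, e.g., [6]. Lemma 1 below is a special case of Anderson's inequality [7]. Shen [8] also uses that inequality to bound FAS outage, together with a splitting of the threshold like the one in our lower bound. All of these steps are proved here.

Section II describes the model, and Section III contains the results. The complete proof of the main theorem is in Section III-A. Section IV gives a numerical example, and Section V concludes.

[^1]: Statement numbers refer to the May 2020 arXiv version of [1].

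## II. System Model

### A. Physical Model

There are $N\ge2$ evenly spaced ports on a segment of length $W\lambda$, where $\lambda$ is the wavelength and $W>0$. Port $k$ has channel $g_k=\sigma h_k$ with ${\rm E}[|h_k|^2]=1$, and instantaneous SNR $\Gamma|h_k|^2$. The receiver uses the strongest port. For an SNR threshold $\gamma_{\rm th}>0$, the outage probability is

$$
p_{\rm out}={\rm Prob}\left(|h_k|<\sqrt x\ \text{ for all }k\right),\qquad x\triangleq\frac{\gamma_{\rm th}}{\Gamma}. \tag{1}
$$

### B. Statistical Model

The model of [1], in complex notation, is

$$
h_1=z_1,\qquad h_k=\mu_kz_1+s_kz_k,\qquad s_k\triangleq\sqrt{1-\mu_k^2},\qquad k=2,\dots,N. \tag{2}
$$

Here $z_1,\dots,z_N$ are independent $\mathcal{CN}(0,1)$ variables, so ${\rm Prob}(|z_k|^2<t)=1-e^{-t}$. The correlation parameters are

$$
\mu_k=J_0\!\left(2\pi W\,\frac{k-1}{N-1}\right),\qquad\text{where }J_0(t)=\frac1\pi\int_0^\pi\cos(t\cos\phi)\,d\phi. \tag{3}
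$$

For $t>0$, the integrand is continuous, nonconstant and takes values in $[-1,1]$, so $|J_0(t)|<1$. Thus the hypothesis $|\mu_k|\ne1$ of [1, Theorem 8] always holds. By continuity,

$$
v\triangleq\min_{\pi W\le t\le2\pi W}\left(1-J_0(t)^2\right)>0, \tag{4}
$$

and $v$ does not depend on $N$.

## III. Main Results

### A. Vanishing Outage Probability

**Theorem 1.** *For every $W>0$, $x>0$ and $N\ge2$,*

$$
p_{\rm out}\le\left(1-e^{-4x/v}\right)^{N/2}. \tag{5}
$$

*In particular, $p_{\rm out}\to0$ as $N\to\infty$.*

*Proof:* In an outage, (2) and the triangle inequality give

$$
s_k|z_k|=|h_k-\mu_kh_1|\le|h_k|+|h_1|<2\sqrt x,\qquad k=2,\dots,N.
$$

At least $N/2$ ports satisfy $k-1\ge(N-1)/2$, and for these $s_k^2\ge v$ by (3) and (4). An outage therefore forces $|z_k|^2<4x/v$ at each of these ports. These events are independent, and each has probability $1-e^{-4x/v}$. ∎

This proves [1, Theorem 8] in full. The rest of the paper recovers the accompanying results of [1] and is not needed for Theorem 1.

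### B. Upper and Lower Bounds

The factor $4$ in (5) can be removed with the following lemma.

**Lemma 1.** *If $z\sim\mathcal{CN}(0,1)$, $a\in\mathbb C$ and $r>0$, then ${\rm Prob}(|z+a|<r)\le1-e^{-r^2}$.*

*Proof:* Let $D$ and $D'$ be the open discs of radius $r$ centred at $0$ and $-a$. Checking $w\in D$ and $w\notin D$ separately shows that

$$
\left(\mathbf 1_D(w)-\mathbf 1_{D'}(w)\right)\left(e^{-|w|^2}-e^{-r^2}\right)\ge0 .
$$

Integrate over the plane. The constant $e^{-r^2}$ cancels because the discs have equal area, which leaves ${\rm Prob}(z\in D')\le{\rm Prob}(z\in D)$. ∎

**Theorem 2.** *For arbitrary $\mu_2,\dots,\mu_N\in(-1,1)$ in (2),*

$$
\left(1-e^{-x/4}\right)\prod_{k=2}^N\left(1-e^{-x/(4s_k^2)}\right)\le p_{\rm out}\le\left(1-e^{-x}\right)\prod_{k=2}^N\left(1-e^{-x/s_k^2}\right). \tag{6}
$$

*Proof:* Given $z_1$, the events $|h_k|<\sqrt x$ for $k\ge2$ are independent. By Lemma 1, their conditional probabilities are at most $1-e^{-x/s_k^2}$. Averaging over $z_1$ on the event $|z_1|<\sqrt x$ gives the upper bound. For the lower bound, the independent events $|z_1|<\sqrt x/2$ and $s_k|z_k|<\sqrt x/2$, $k\ge2$, together imply an outage. ∎

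The bound in [1, Theorem 7] has the same form as the right side of (6), but its $k$-th factor is

$$
1-\frac{\varrho}{\sqrt{|\mu_k|}}\,e^{-\kappa x/s_k^2},\qquad \kappa>1,\quad 0<\varrho<\tfrac12. \tag{7}
$$

That factor is derived for large $|\mu_k|$, and [1] proposes $1-\varrho e^{-\kappa x/s_k^2}$ as a substitute for small $|\mu_k|$. Our factor is strictly smaller than (7) whenever $|\mu_k|\ge\varrho^2$, and it is always strictly smaller than the substitute. Theorem 2 therefore implies the bound of [1], with the substitute used for $|\mu_k|<\varrho^2$.

Some such restriction is necessary. For $N=2$, the factor (7) takes arbitrarily small positive values as $\mu_2$ ranges over $(0,1)$, whereas (6) gives $p_{\rm out}\ge(1-e^{-x/4})^2$ throughout.

One may also ask what happens if the $\mu_k$ are chosen freely rather than by (3).

**Corollary 1.** *Let the $\mu_k\in(-1,1)$ be arbitrary, possibly depending on $N$. Then $p_{\rm out}\to0$ for every $x>0$ if and only if $\sum_{k=2}^Ne^{-c/s_k^2}\to\infty$ for every $c>0$.*

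*Proof:* For $0\le u\le e^{-c}$, we have $\exp\left(-u/(1-e^{-c})\right)\le1-u\le e^{-u}$. Apply this to $u=e^{-c/s_k^2}$. Sufficiency follows from the upper bound in (6) with $c=x$, and necessity from the lower bound with $x=4c$. ∎

For example, if $\mu_k^2=1-1/k$, then the lower bound in (6) has a positive limit for every $x$. The condition $|\mu_k|\ne1$ alone is thus insufficient for freely chosen parameters, and [1, Theorem 8] must be read together with the port geometry (3).

### C. Physical Insights

An MRC receiver with $L\ge2$ independent branches is in outage when a sum of $L$ independent unit exponential variables is below $x$. Hence

$$
p_{\rm out}^{{\rm MRC},L}=1-e^{-x}\sum_{\ell=0}^{L-1}\frac{x^\ell}{\ell!},\qquad R\triangleq\frac{p_{\rm out}^{{\rm MRC},L}}{1-e^{-x}}\in(0,1).
$$

**Corollary 2.** *Under (3), the FAS outperforms $L$-antenna MRC whenever*

$$
N>\frac{2\ln R}{\ln\left(1-e^{-x/v}\right)}. \tag{8}
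$$

*If instead $|\mu_k|=\mu<1$ for all $k\ge2$, it suffices that $N>1+\ln R/\ln\left(1-e^{-x/(1-\mu^2)}\right)$.*

*Proof:* Keeping only the farther half of the ports in the product in (6) gives $p_{\rm out}\le(1-e^{-x})(1-e^{-x/v})^{N/2}$, and (8) follows. In the second case, keep all $N-1$ equal factors. ∎

The size of the FAS may even shrink as ports are added.

**Theorem 3.** *Fix $x>0$ and $c>1$. Under (3), $p_{\rm out}\to0$ as $N\to\infty$, uniformly over all $W$ with*

$$
2\pi^2W^2\ge\frac{cx}{\ln N}. \tag{9}
$$

*Proof:* See Appendix A. ∎

This yields the size condition of [1, Theorem 9]. As in [1], let $J_0^{-1}(\mu)$ be the least $t\ge0$ such that $|J_0|\le\mu$ on $[t,\infty)$.

**Corollary 3.** *Fix $x$, $L$, $\kappa>1$ and $\varrho>0$. For all sufficiently large $N$, the FAS outperforms $L$-antenna MRC if*

$$
W\ge\frac{J_0^{-1}(\mu^*)}{2\pi},\qquad\text{where }\mu^*=\sqrt{1-\frac{\kappa x}{\ln\left(\varrho\big/\left(1-R^{1/(N/2-1)}\right)\right)}}. \tag{10}
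$$

*Proof:* See Appendix B. ∎

The proof of Theorem 1 also shows where the unlimited diversity comes from. In (2), each port carries its own independent variable $z_k$, however close it is to its neighbours. Distinct ports $k,\ell\ge2$ have correlation $\mu_k\mu_\ell$, which in general differs from the Jakes value for their separation, as noted in [4]. Our results concern the model of [1] and make no claim about the fully correlated model of [4], [5].

## IV. Numerical Results

Take $x=1$ (0 dB) and $W=1$. The maximum of $|J_0|$ on $[\pi,2\pi]$ is about $0.4028$, so $v\approx0.8378$ and $\ln(1-e^{-1/v})\approx-0.3611$. The table compares the port counts guaranteed by (8) with those reported in [1, Section IV] from its size condition.

| MRC antennas $L$ | $\ln R$ | $N$ from (8) | $N$ reported in [1] |
|---|---|---|---|
| 2 | $-0.872$ | 5 | 28 |
| 3 | $-2.063$ | 12 | 61 |
| 4 | $-3.505$ | 20 | 102 |

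In this example, the elementary bound reduces the sufficient number of ports by a factor of about five.

## V. Conclusion

In the model of [1], an outage confines at least $N/2$ independent Gaussian variables to a fixed disc. This observation proves that the outage probability vanishes exponentially for a FAS of any size. Comparing a shifted disc with a centred one sharpens the bound and recovers the comparisons with MRC, without computing the joint distribution of the envelopes.

## Appendices

### A. Proof of Theorem 3

Let $V(t)=\inf_{\tau\ge t}\left(1-J_0(\tau)^2\right)$. Near zero, $1-J_0(\tau)^2\sim\tau^2/2$. On any interval $[\tau_0,\infty)$ with $\tau_0>0$, this function is bounded away from zero, because it is continuous, positive and tends to one at infinity. Hence $V(t)\sim t^2/2$ as $t\downarrow0$.

Choose $\theta\in(0,1)$ with $c\theta^2>1$, and put $t_N=\theta\sqrt{2cx/\ln N}$. At least $(1-\theta)(N-1)$ ports satisfy $k-1\ge\theta(N-1)$. By (9), the argument of $J_0$ in (3) is at least $t_N$ at each of them, so

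$$
s_k^2\ge V(t_N)\sim\frac{c\theta^2x}{\ln N}.
$$

It follows that

$$
\sum_{k=2}^Ne^{-x/s_k^2}\ge(1-\theta)(N-1)\,N^{-1/(c\theta^2)+o(1)}\to\infty,
$$

where the $o(1)$ term does not depend on $W$. By (6), $p_{\rm out}\le\exp\left(-\sum_{k=2}^Ne^{-x/s_k^2}\right)\to0$. ∎

### B. Proof of Corollary 3

Since $1-R^{1/(N/2-1)}\sim(2/N)\ln(1/R)$, the number $\mu^*$ lies in $(0,1)$ for large $N$, and

$$
1-(\mu^*)^2\sim\frac{\kappa x}{\ln N}.
$$

Using $\cos u\ge1-u^2/2$ in (3) gives $1-J_0(t)^2\le2\left(1-J_0(t)\right)\le t^2/2$. Condition (10) implies $|J_0(2\pi W)|\le\mu^*$, and so

$$
2\pi^2W^2\ge1-J_0(2\pi W)^2\ge1-(\mu^*)^2 .
$$

Thus, for any fixed $c\in(1,\kappa)$, (9) holds once $N$ is large. By Theorem 3, $p_{\rm out}$ is eventually smaller than the positive constant $p_{\rm out}^{{\rm MRC},L}$, uniformly over all $W$ satisfying (10). ∎
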